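\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of non-radial implosion for the cubic defocusing
Schr\"odinger equation on $\T^8$ and $\R^8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
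\maketitle

\begin{abstract}
We give a short proof of the theorem of Cao-Labora, G\'omez-Serrano, Shi and Staffilani that a finite codimension set of smooth data, with no symmetry, implodes under the cubic defocusing Schr\"odinger flow on $\T^8$ and on $\R^8$. With a complex amplitude, the nonlinear analysis needs only one unweighted energy estimate and one $L^\infty$ estimate. The required repulsivity is derived from the profile equations by a maximum principle.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Historical background}

This paper concerns the cubic defocusing Schr\"odinger equation
\begin{equation}\label{eq:NLS}
i\p_t v+\Delta v-|v|^2v=0,\qquad v:\Omega\times[0,T)\to\CC,
\end{equation}
where $\Omega$ is either $\R^8$ or a flat torus $\T^8$ of any shape. The scale invariant Sobolev space is $\dot H^3$, so the conserved mass and energy are supercritical.

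Bourgain \cite{Bou} conjectured that defocusing equations remain globally well-posed in the supercritical range. Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} disproved this with radial solutions on $\R^d$, for several dimensions and powers including \eqref{eq:NLS}. Their solutions \emph{implode}: modulus and phase follow one of the smooth self-similar compressible Euler flows found in \cite{MRRS1}. Further profiles, and another radial stability argument, are due to Buckmaster, Cao-Labora and G\'omez-Serrano \cite{BCG}. Cao-Labora, G\'omez-Serrano, Shi and Staffilani removed the symmetry assumption and treated the torus, first for compressible fluids \cite{CGSS1} and then for \eqref{eq:NLS} in \cite{CGSS}. For the Euler equations, a simpler stability theory based on weighted energies was developed by Chen, Cialdea, Shkoller and Vicol \cite{CCSV} and by Chen \cite{Chen}.

Self-similar blow-up of a different kind has recently been obtained on $\T^{12}$ for large powers \cite{OAI}, and in dimensions three to five by Buck, Carballeira, G\'omez-Serrano and Shi \cite{BCGS}. Those results concern other dimensions and powers and do not imply the theorem of \cite{CGSS}.

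\subsection{Main result}

We reprove Theorems 1.1 and 1.2 of \cite{CGSS}, including the finite codimension statement, by one argument for both domains. As in those theorems, the profile is given. Beyond that we use only textbook results, each stated where it is needed. The proof is shorter for three reasons.

\begin{enumerate}
\item \emph{There is no quantum pressure.} Instead of the Madelung variables of \cite{MRRS,CGSS} we use the complex amplitude that Grenier \cite{Gre} introduced for the semiclassical limit. Then \eqref{eq:NLS} becomes a symmetric hyperbolic system plus a skew-adjoint operator with constant coefficients. The stability argument never divides by the density. The single norm $\|w\|_{L^\infty}+\|\nabla^kw\|_{L^2}$ replaces the weighted low order energies, the estimates for the logarithm of the density and the hierarchy of weighted high order energies in \cite{CGSS}.

\item \emph{Less repulsivity is needed, and it has a short proof.} The argument of \cite{CGSS} takes a radial repulsivity inequality from \cite{MRRS1} and proves an angular one by a study of the phase portrait, both for blow-up speeds near a limiting value. G\r{a}rding's inequality lets us relax the angular inequality by a factor of two. We prove the radial inequality and the relaxed angular one together, for every profile with $r>2$.

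\item \emph{The linear theory is soft.} We work on a ball through whose boundary all waves leave, and correct the data by arbitrary test functions with the right unstable projection. No truncated operator, artificial damping, maximality argument or regularity theory for eigenfunctions is required.
\end{enumerate}

Several ideas are borrowed. The overall plan, dissipativity at high regularity modulo a compact operator followed by Brouwer's theorem, is that of \cite{MRRS}. From \cite{BCG,CGSS1,CGSS} we take the cut-off at a fixed physical scale, the commutation with the full tensor $\nabla^k$, and the use of trajectories for pointwise bounds. Building the semigroup from hyperbolic existence theory follows \cite{CCSV}. Posing the linear problem on a domain of dependence is standard for wave equations, see \cite{DS}. Compactly supported finite dimensional corrections are also used in \cite{BCGS}.

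\subsection{Setup of the problem}

Write $v=ae^{i\phi}$ with $\phi$ real and $a$ \emph{complex}. Then $v$ solves \eqref{eq:NLS} as soon as
\begin{equation}\label{eq:Grenier}
\p_t\phi+|\nabla\phi|^2+|a|^2=0,\qquad
\p_ta+2\nabla\phi\cdot\nabla a+a\Delta\phi=i\Delta a .
\end{equation}
Let $\mathcal H$ be the class of sums of a constant and a function in $H^\infty=\bigcap_nH^n$. We use the following local theory.

\medskip\noindent
\textbf{(LWP)} \emph{Data in $\mathcal H$ launch a unique maximal solution $(\phi,a)\in C^1([0,t^*);\mathcal H)$ of \eqref{eq:Grenier}. On compact subintervals of $[0,t^*)$, solutions with nearby data exist and depend continuously on the data. If $t^*<\infty$, then $\|(\nabla\phi,a)\|_{W^{1,\infty}}$ is unbounded on $[0,t^*)$.}

\medskip\noindent
This is the classical theorem on symmetric hyperbolic systems \cite[Chapter 2]{Maj}, applied to $(\nabla\phi,a)$. As observed in \cite{Gre} (see also \cite{Car}), the term $i\Delta a$ drops out of every $H^n$ energy estimate, and $\phi$ is recovered by integrating in time.

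Fix $r>2$ and $0<T<1$, and introduce self-similar variables by
\begin{equation}\label{eq:change}
s=-\frac{\log(T-t)}r,\qquad y=e^sx,\qquad \eps=re^{-(r-2)s},\qquad
\phi=\frac{\Psi(y,s)}{\eps},\qquad a=\frac{e^{(r-1)s}}{\sqrt2\,r}\,S(y,s).
\end{equation}
Thus $s\ge s_0=-\frac1r\log T$ and $y\in\Omega_s=e^s\Omega$. Let $D=\p_s+y\cdot\nabla$, which is the derivative in $s$ at fixed $x$. System \eqref{eq:Grenier} becomes
\begin{equation}\label{eq:SS}
(D+r-2)\Psi+|\nabla\Psi|^2+\tfrac12|S|^2=0,\qquad
(D+r-1)S+2\nabla\Psi\cdot\nabla S+S\Delta\Psi=i\eps\Delta S .
\end{equation}
A \emph{profile} is a pair $(\Psi_p,S_p)$ of smooth, real, radial functions on $\R^8$ such that
\begin{equation}\label{eq:profile}
\begin{aligned}
(r-2)\Psi_p+y\cdot\nabla\Psi_p+|\nabla\Psi_p|^2+\tfrac12S_p^2&=0,\\
(r-1)S_p+y\cdot\nabla S_p+2\nabla\Psi_p\cdot\nabla S_p+S_p\Delta\Psi_p&=0,
\end{aligned}
\end{equation}
and
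\begin{equation}\label{eq:decay}
S_p\gtrsim\jy^{1-r},\qquad
|\nabla^{j+1}\Psi_p|+|\nabla^jS_p|\les\jy^{1-r-j}\quad\text{for every }j\ge0 .
\end{equation}
These are the hypotheses of \cite[Theorems 1.1 and 1.2]{CGSS}, except that we do not normalize the position of the sonic point. For the construction of profiles see \cite{MRRS1}.

\begin{theorem}[\cite{CGSS}]\label{th:main}
Let $(\Psi_p,S_p)$ be a profile with $r>2$, let $\Omega$ be $\T^8$ or $\R^8$, and let $T>0$ be small enough. There are smooth non-radial data whose solution of \eqref{eq:NLS} is smooth on $\Omega\times[0,T)$, has the form $v=\sqrt\rho\,e^{i\psi}$ with $\psi$ real and $\inf\rho>0$, and blows up at time $T$ as follows. Locally uniformly in $y\in\R^8$,
\begin{equation}\label{eq:limits}
\begin{aligned}
\lim_{t\to T^-}r(T-t)^{1-\frac2r}\,\psi\big((T-t)^{\frac1r}y,t\big)&=\Psi_p(y),\\
\lim_{t\to T^-}2r^2(T-t)^{2-\frac2r}\,\rho\big((T-t)^{\frac1r}y,t\big)&=S_p(y)^2 .
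\end{aligned}
\end{equation}
The same behavior occurs for a finite codimension set of data.
\end{theorem}

As in \cite{CGSS}, the last sentence means that an arbitrary small perturbation is allowed once finitely many parameters are adjusted. To state this precisely, fix a smooth function $0\le\chi(x)\le1$, equal to $1$ near $x=0$ and supported in a ball that embeds in $\Omega$. We always evaluate $\chi$ at $x=e^{-s}y$, so $D\chi=0$. For functions on $\Omega_s$ put
\[
\|w\|_*=\|w\|_{L^\infty}+\|\nabla^kw\|_{L^2},\qquad\text{and let}\qquad
\omega(y,s)=\chi S_p+e^{(1-r)s}.
\]

\begin{theorem}\label{th:codim}
Given the profile and $\Omega$, there are an integer $k>5$, constants $C,\delta>0$ and a finite dimensional real subspace $F\subset C_c^\infty(\R^8;\R\times\CC)$ such that the following holds for all small $T$. For every $(\varphi,\sigma):\Omega_{s_0}\to\R\times\CC$ of class $\mathcal H$ with $\|(\nabla\varphi,\sigma)\|_*\le\delta$, there is $(\varphi',\sigma')\in F$ with $\|(\nabla\varphi',\sigma')\|_*\le C\delta$ for which the solution of \eqref{eq:SS} with
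\[
(\Psi,S)(s_0)=(\chi\Psi_p,\chi S_p)+(\varphi,\sigma)+(\varphi',\sigma')
\]
has these properties.
\begin{itemize}
\item[(a)] It exists for all $s\ge s_0$, and $\|\Psi-\chi\Psi_p\|_{L^\infty}+\|S-\chi S_p\|_{L^\infty}\to0$ as $s\to\infty$.
\item[(b)] If $|\sigma-e^{(1-r)s_0}|\le\frac12\omega(\cdot,s_0)$, then $C^{-1}\omega\le|S|\le C\omega$ everywhere. In this case $\re S>0$ when $s=s_0$ and when $y=0$.
\end{itemize}
\end{theorem}

\begin{remark}
The second limit in \eqref{eq:limits} is printed in \cite{CGSS} with the constant $(r/\alpha)^{1/\alpha}=4r^2$, where $\alpha=\frac12$. This is a misprint: the change of variables in that paper gives $2r^2$, as \eqref{eq:change} does.
\end{remark}

\begin{remark}
Part (a) allows vacuum. Taking $\varphi=\sigma=0$ gives imploding solutions with data in $C_c^\infty$, and so with finite mass and energy on $\R^8$.
\end{remark}

\subsection{Structure of the proof of Theorems \ref{th:main} and \ref{th:codim}}

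\begin{proof}[Theorem \ref{th:codim} implies Theorem \ref{th:main}]
Take any $(\varphi,\sigma)$ as in (b). Since $|S|\ge C^{-1}e^{(1-r)s}$, the density $\rho=|a|^2$ is bounded below. The principal argument of $S(s_0)$ extends to a continuous branch $\arg S$ for all times, and we set $\psi=\Psi/\eps+\arg S$. The two expressions in \eqref{eq:limits} are then $\Psi+\eps\arg S$ and $|S|^2$. On a fixed ball, (a) gives $\re S>0$ for large $s$. There $|\arg S|<\frac\pi2$, because this holds at $y=0$. So (a) implies \eqref{eq:limits}, and in particular $|v(0,t)|\to\infty$.

For non-radial examples take $\varphi=0$ and $\sigma=e^{(1-r)s_0}(1+g(x))$, with any fixed $g\in C_c^\infty(\Omega)$ such that $|g|\le\frac12$. Then $\|\sigma\|_*\to0$ as $T\to0$, and outside the support of $\chi$ the datum is $(1+g)/(\sqrt2\,r)$.
\end{proof}

To prove Theorem \ref{th:codim} we use the unknown $W=(U,S)$, where $U=\nabla\Psi$. It takes values in $\R^8\times\CC$, which we regard as Euclidean $\R^{10}$. For $w=(u,\sigma)$ define
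\[
A_j(W)w=\big(2U_ju+\re(\bar S\sigma)e_j,\ 2U_j\sigma+Su_j\big),\qquad
\cB(W,w)=\sum_jA_j(W)\p_jw,\qquad Jw=(0,i\sigma).
\]
The matrix $J$ is antisymmetric. The matrices $A_j(W)$ are symmetric and linear in $W$, and
\begin{equation}\label{eq:symbol}
\sum_j\xi_jA_j(W)w\cdot w=2(U\cdot\xi)|w|^2+2(u\cdot\xi)\re(\bar S\sigma)\ge\big(2U\cdot\xi-|S||\xi|\big)|w|^2 .
\end{equation}
From \eqref{eq:SS} we get $(D+r-1)W+\cB(W,W)=\eps J\Delta W$.

Let $W_p=(\nabla\Psi_p,S_p)$, and let $W_d=(\nabla(\chi\Psi_p),\chi S_p)$ be the damped profile. The first equation in \eqref{eq:profile} gives $|\Psi_p|\les\jy^{2-r}$. Hence, uniformly in $s\ge0$,
\begin{equation}\label{eq:Wd}
|\nabla^jW_p|+|\nabla^jW_d|\les\jy^{1-r-j}.
\end{equation}
Write $\cB_Zw=\cB(Z,w)+\cB(w,Z)$. The perturbation $w=W-W_d$ solves
\begin{equation}\label{eq:w}
(D+r-1)w+\cB_{W_d}w+\cB(w,w)=\eps J\Delta w+\mathcal E,
\end{equation}
where $\mathcal E=\eps J\Delta W_d-\big[(D+r-1)W_d+\cB(W_d,W_d)\big]$. The bracket vanishes except in a region $|y|\approx e^s$. Since $D\chi=0$, equations \eqref{eq:profile} express it through terms that are quadratic in the profile. Its derivatives of order $j$ are therefore $O(\jy^{1-2r-j})$, which in that region is $O(\eps\jy^{-1-r-j})$. Consequently
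\begin{equation}\label{eq:error}
\|\mathcal E\|_*\les\eps .
\end{equation}

We estimate $w$ in a chain. The top derivatives are controlled by $\|w\|_{L^\infty}$. That norm is controlled by the restriction of $w$ to a large ball. The restriction is controlled by finitely many unstable modes, and these are kept small by the choice of $(\varphi',\sigma')$. Besides \eqref{eq:profile} and \eqref{eq:decay}, we need just one fact about the profile.

\begin{proposition}[Repulsivity]\label{prop:rep}
Every profile with $r>2$ has $r<\frac94$, and there is $\eta>0$ such that
\begin{equation}\label{eq:rep}
1+2\nabla^2\Psi_p(y)(\xi,\xi)-|\xi\cdot\nabla S_p(y)|\ge\eta\qquad\text{for all }y\in\R^8,\ |\xi|=1 .
\end{equation}
\end{proposition}

\subsection{Organization of the paper}

Section \ref{sec:lin} contains the basic energy inequality and the linear theory on a ball. Section \ref{sec:nonlin} proves Theorem \ref{th:codim}. The Appendix, which can be read independently, proves Proposition \ref{prop:rep}.

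\subsection{Notation}

The tensor $\nabla^nw$ consists of all $\p_{j_1}\cdots\p_{j_n}w$, indexed by ordered $n$-tuples, and carries the Euclidean inner product. On a torus, $|y|$ is the distance to the origin. We write $\jy=(1+|y|^2)^{1/2}$, $\hat y=y/|y|$ and $B_R=\{|y|<R\}$. Constants denoted by $C$ or implicit in $\les$ depend on the profile, $\Omega$, $\chi$ and the number of derivatives. Constants $C'$ may also depend on the radius $R_1$ introduced below. From Section \ref{sec:top} on, $R_1$ is fixed and we drop this distinction. No constant depends on $\delta$ or $s_0$.

\section{Linear estimates}\label{sec:lin}

\subsection{Coercivity at high order}

By \eqref{eq:Wd} we can fix $R_0$ so that, on $\{|y|\ge R_0\}$ and for $Z=W_p$ or $Z=W_d$,
\begin{equation}\label{eq:R0}
2|\nabla\Psi_p|+S_p\le|y|,\qquad
\Big|\sum_{j,l}A_j(\p_lZ)\p_jf\cdot\p_lf\Big|\le\tfrac12|\nabla f|^2\quad\text{for all }f .
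\end{equation}
Let $R_1\ge3R_0$ and $B=B_{R_1}$. We only consider $s$ so large that $W_d=W_p$ on $B$. The next lemma serves both the linear and the nonlinear problem.

\begin{lemma}\label{lem:coer}
There is $m_0$, independent of $R_1$ and $s$, with the following property. Let $(\mathcal O,Z)$ be $(B,W_p)$ or $(\Omega_s,W_d)$, and let $w$ be in $C^\infty(\bar B)$ or in $\mathcal H$, respectively. Then for $n\ge m_0$, with norms taken in $L^2(\mathcal O)$,
\[
\int_{\mathcal O}\big(n\nabla^nw+\nabla^n\cB_Zw\big)\cdot\nabla^nw
\ge6\|\nabla^nw\|^2-C\sum_{j<n}\|\jy^{j-n}\nabla^jw\|^2
+\frac12\int_{\p\mathcal O}\sum_j\hat y_jA_j(Z)\nabla^nw\cdot\nabla^nw .
\]
The boundary term is absent when $\mathcal O=\Omega_s$.
\end{lemma}

\begin{proof}
For $\R^{10}$-valued $f$ let
\[
Q(f)=\int_{\mathcal O}\Big(|\nabla f|^2+\sum_{j,l}A_j(\p_lZ)\p_jf\cdot\p_lf\Big).
\]
On $\bar B_{2R_0}$ the symbol of $Q$ is the matrix $|\xi|^2+\sum_j\xi_jA_j(\xi\cdot\nabla W_p)$. By \eqref{eq:symbol} and \eqref{eq:rep}, it is at least $\eta|\xi|^2$. G\r{a}rding's inequality \cite[Chapter 3]{GM} states that a form with continuous coefficients and such a symbol satisfies $Q(f)\ge\eta'\|\nabla f\|^2-C\|f\|^2$ on $H_0^1(B_{2R_0})$, for some $\eta'\in(0,\frac12]$. If instead $f$ vanishes on $B_{R_0}$, then $Q(f)\ge\frac12\|\nabla f\|^2$ by \eqref{eq:R0}.

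Take smooth $\zeta_1,\zeta_2$ with $\zeta_1^2+\zeta_2^2=1$, $\zeta_1\in C_c^\infty(B_{2R_0})$ and $\zeta_2=0$ on $B_{R_0}$. Apply the two bounds to $\zeta_1f$ and $\zeta_2f$ and add. The cross terms cancel because $\zeta_1\nabla\zeta_1+\zeta_2\nabla\zeta_2=0$. Thus, with no boundary condition on $f$,
\begin{equation}\label{eq:Garding}
Q(f)\ge\eta'\|\nabla f\|^2-C\|f\|_{L^2(B_{2R_0})}^2 .
\end{equation}

By the Leibniz rule and the symmetry of the tensor $\nabla^nw$, the integral in the lemma equals
\[
nQ(\nabla^{n-1}w)+\int_{\mathcal O}\cB_Z(\nabla^nw)\cdot\nabla^nw
+O\Big(\sum_{j<n}\int_{\mathcal O}|\nabla^{n+1-j}Z|\,|\nabla^jw|\,|\nabla^nw|\Big),
\]
where $Q$ and $\cB_Z$ act on each entry of the tensor. Since $A_j(Z)$ is symmetric, integration by parts turns the middle term into the stated boundary term, up to an error at most $C_0\|\nabla^nw\|^2$ with $C_0$ independent of $n$. By \eqref{eq:Wd}, the last term is at most $\|\nabla^nw\|^2+C\sum_{j<n}\|\jy^{j-n}\nabla^jw\|^2$ in absolute value. Now use \eqref{eq:Garding} and take $m_0\ge(C_0+7)/\eta'$.
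\end{proof}

\subsection{The linearized flow on a ball}

Fix an integer $m\ge\max(m_0,6)$. Let $\mathcal C=\{(\nabla\varphi,\sigma):(\varphi,\sigma)\in C_c^\infty(\R^8;\R\times\CC)\}$, and let $X$ be the closure of $\mathcal C|_B$ in $H^m(B)$. We give $X$ the Hilbert norm $\|w\|_X^2=\|\nabla^mw\|_{L^2(B)}^2+\|w\|_{L^2(B)}^2$. The linearized operator is
\[
Lw=-(r-1)w-y\cdot\nabla w-\cB_{W_p}w .
\]

\begin{proposition}\label{prop:lin}
The closure of $L$, initially defined on $\mathcal C|_B$, generates a strongly continuous semigroup on $X$. There are a bounded finite rank projection $P$ commuting with it, a number $0<\nu\le r-2$, and an inner product on $Y=PX$, with norm $|\cdot|$, such that
\begin{equation}\label{eq:split}
\|e^{sL}(1-P)\|_{X\to X}\le C'e^{-2\nu s}\quad(s\ge0),\qquad
\langle Lz,z\rangle\ge-\tfrac\nu2|z|^2\quad(z\in Y).
\end{equation}
\end{proposition}

\begin{proof}
Let $w\in C^\infty(\bar B)$. We have
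\[
\int_B\nabla^m(y\cdot\nabla w)\cdot\nabla^mw=(m-4)\|\nabla^mw\|_{L^2(B)}^2+\frac{R_1}2\int_{\p B}|\nabla^mw|^2 .
\]
On $\p B$ the matrix $R_1+\sum_j\hat y_jA_j(W_p)$ is nonnegative, by \eqref{eq:symbol} and \eqref{eq:R0}. So Lemma \ref{lem:coer} gives
$\int_B\nabla^mLw\cdot\nabla^mw\le-3\|\nabla^mw\|_{L^2(B)}^2+C\|w\|_{H^{m-1}(B)}^2$. Also $\int_BLw\cdot w\le C'\|w\|_{H^1(B)}^2$. Interpolating the intermediate derivatives, we obtain
\begin{equation}\label{eq:diss}
\langle Lw,w\rangle_X\le-\|w\|_X^2+C'\|w\|_{L^2(B)}^2 .
\end{equation}

Next we solve $\p_sw=Lw$ on all of $\R^8$, with data in $\mathcal C$. In the variable $x=e^{-s}y$ this is a linear symmetric hyperbolic system, and on bounded time intervals its coefficients are bounded together with all their derivatives. It therefore has a unique global smooth solution, compactly supported in space. Regard the first component $u$ as a one-form. As $\nabla^2\Psi_p$ is symmetric, its equation reads
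\[
\p_su+(r-2)u+\mathrm{Lie}_{y+2\nabla\Psi_p}u=-d(S_p\re\sigma).
\]
Hence $du$ solves a homogeneous transport equation and remains zero, and the flow preserves $\mathcal C$. By \eqref{eq:diss}, $\|w(s)\|_X\le e^{C's}\|w(0)\|_X$. In particular $w(s)|_B$ depends only on $w(0)|_B$, and the flow extends to a strongly continuous semigroup on $X$. The dense invariant subspace $\mathcal C|_B$ is a core for its generator, so \eqref{eq:diss} holds on the whole domain.

Define $K:X\to X$ by $\langle Kw,w'\rangle_X=C'\langle w,w'\rangle_{L^2(B)}$, with $C'$ as in \eqref{eq:diss}. It is compact by Rellich's theorem, and \eqref{eq:diss} gives $\|e^{s(L-K)}\|\le e^{-s}$. We now apply the theory of quasi-compact semigroups \cite[Section V.3]{EN} to the complexification. It says that if a generator is a compact perturbation of the generator of an exponentially decaying semigroup, then its spectrum in $\{\re\lambda\ge0\}$ consists of finitely many isolated eigenvalues of finite algebraic multiplicity, and its semigroup decays exponentially on the kernel of the associated spectral projection $P$.

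This set of eigenvalues is invariant under conjugation, so $P$ is real. The first bound in \eqref{eq:split} follows for small $\nu$. For the second, set $|z|^2=\int_0^\infty e^{-\nu s}\|e^{-sL}z\|_X^2\,ds$ on $Y$. Then $2\langle Lz,z\rangle=\|z\|_X^2-\nu|z|^2$.
\end{proof}

\section{Nonlinear stability}\label{sec:nonlin}

\subsection{Choice of parameters}

Fix $m\ge\max(m_0,6)$ and $k=m+2$ so that
\begin{equation}\label{eq:k}
k-5\ge\frac{4(r-1)}{r-2}.
\end{equation}
This condition is used only for Theorem \ref{th:codim}(b). Next we choose $R_1$ large, which determines $X$, $P$ and $\nu$. Then we choose $\delta$ small, and finally $s_0$ large. In particular we require $\eps_0:=\eps(s_0)\le\delta^2\le1$. Whatever $R_1$ is, we have $\nu\le r-2<\frac14$, and so $\eps\le\eps_0e^{-\nu(s-s_0)}$.

We use the Gagliardo--Nirenberg and Moser inequalities \cite[Chapter 13, Section 3]{Tay}:
\begin{gather}
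\|\nabla^jw\|_{L^{2k/j}}\les\|w\|_{L^\infty}^{1-j/k}\|\nabla^kw\|_{L^2}^{j/k}\qquad(0\le j\le k),\label{eq:GN}\\
\|\nabla^k(fg)-f\nabla^kg\|_{L^2}\les\|\nabla f\|_{L^\infty}\|\nabla^{k-1}g\|_{L^2}+\|\nabla^kf\|_{L^2}\|g\|_{L^\infty}.\label{eq:Moser}
\end{gather}
Both are invariant under dilations, so their constants on $\Omega_s$ do not depend on $s$. Interpolation and Sobolev embedding on balls give
\begin{equation}\label{eq:Sob}
\|w\|_{C^{k-5}(\Omega_s)}\les\|w\|_*,\qquad
\|w\|_{H^k(B)}\le C'\|w\|_*,\qquad
\|w\|_{C^1(\bar B)}\le C'\|w\|_X .
\end{equation}

Let $w$ come from a solution of \eqref{eq:SS} of class $\mathcal H$ on $[s_0,s_1]$. Its restriction to $B$ lies in $\mathcal C|_B$, and we write $Pw$ for $P(w|_B)$. Put
\[
[g]=\sup_{s_0\le s\le s_1}e^{\nu(s-s_0)}g(s),\qquad
M=\|w\|_{L^\infty},\qquad E=\|\nabla^kw\|_{L^2},\qquad N=[M+E].
\]

\begin{proposition}\label{prop:apriori}
If $R_1$ is large enough, there is $C_1\ge1$ such that, whenever $N\le1$,
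\[
N\le C_1\big(\|w(s_0)\|_*+[\,|Pw|\,]+\eps_0+N^{3/2}\big).
\]
\end{proposition}

The proof takes up the next three subsections.

\subsection{The bound in $X$}

On $B$, equation \eqref{eq:w} reads $\p_sw=Lw+\mathcal F$ with $\mathcal F=\eps J\Delta(W_p+w)-\cB(w,w)$. Here $\mathcal F\in X$, because $\p_sw$ and $Lw$ are in $X$. Since $H^m(B)$ is an algebra and $k=m+2$,
\begin{equation}\label{eq:F}
\|\mathcal F\|_X\le C'(\eps+\|w\|_*^2),\qquad\text{and hence}\qquad[\,\|\mathcal F\|_X]\le C'(\eps_0+N^2).
\end{equation}
Duhamel's formula for $(1-P)w$ and \eqref{eq:split} yield
\begin{equation}\label{eq:boundX}
[\,\|w\|_X]\le C'\big(\|w(s_0)\|_*+[\,|Pw|\,]+\eps_0+N^2\big).
\end{equation}

\subsection{The $L^\infty$ bound}

By \eqref{eq:Wd}, $|\cB_{W_d}w|\les\jy^{-1}(|w|+|\nabla w|)$. By \eqref{eq:Sob}, this is at most $C'\|w\|_X$ on $B$ and at most $CR_1^{-1}\|w\|_*$ outside $B$. So \eqref{eq:w} and \eqref{eq:error} give, at every point,
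\[
|(D+r-1)w|\le C'\|w\|_X+C\big(R_1^{-1}\|w\|_*+\eps+\|w\|_*^2\big).
\]
We integrate in $s$ at fixed $x$. Since $r-1-\nu\ge1$,
\begin{equation}\label{eq:boundM}
[M]\le M(s_0)+C'[\,\|w\|_X]+C\big(R_1^{-1}N+\eps_0+N^2\big).
\end{equation}

\subsection{The high derivative bound}

Changing variables to $x$ shows that $\frac d{ds}\int_{\Omega_s}g=\int_{\Omega_s}(Dg+8g)$. Moreover $D\nabla^k=\nabla^kD-k\nabla^k$. The operator $J\Delta$ is skew-adjoint and commutes with $\nabla^k$, so it does not contribute to the energy identity for \eqref{eq:w}, which is
\[
\frac12\frac d{ds}E^2=(5-r)E^2-\int\big(k\nabla^kw+\nabla^k\cB_{W_d}w\big)\cdot\nabla^kw
-\int\nabla^k\cB(w,w)\cdot\nabla^kw+\int\nabla^k\mathcal E\cdot\nabla^kw .
\]
We apply Lemma \ref{lem:coer} to the first integral. As $\jy^{-2k}$ is integrable, H\"older's inequality and \eqref{eq:GN} give
\[
\|\jy^{j-k}\nabla^jw\|_{L^2}\le\|\jy^{j-k}\|_{L^{2k/(k-j)}}\|\nabla^jw\|_{L^{2k/j}}\les M^{1-j/k}E^{j/k}\qquad(j<k).
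\]
By Young's inequality, the lower order terms in the lemma then sum to at most $E^2+CM^2$. The second integral is $O(\|\nabla w\|_{L^\infty}E^2)$, by \eqref{eq:Moser} and an integration by parts using the symmetry of $A_j(w)$. The third is at most $E^2+C\eps^2$ by \eqref{eq:error}. Since $5-r-6\le-3$, we arrive at
\[
\frac12\frac d{ds}E^2\le-E^2+C\big(M^2+\eps^2+\|w\|_*^3\big).
\]
As $\nu<\frac14$, integration gives
\begin{equation}\label{eq:boundE}
[E]\le E(s_0)+C\big([M]+\eps_0+N^{3/2}\big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
Insert \eqref{eq:boundE}, \eqref{eq:boundM} and \eqref{eq:boundX}, in this order, into $N\le[M]+[E]$. We get
\[
N\le CR_1^{-1}N+C'\big(\|w(s_0)\|_*+[\,|Pw|\,]+\eps_0+N^{3/2}\big).
\]
The constant $C$ does not depend on $R_1$, so we may fix $R_1\ge\max(2C,3R_0)$.
\end{proof}

\subsection{The topological argument for the unstable modes}\label{sec:top}

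\begin{proof}[Proof of Theorem \ref{th:codim}(a)]
The subspace $P\mathcal C$ is dense in the finite dimensional space $Y$, so it equals $Y$. Choose a linear map $G:Y\to\mathcal C$ with $PG=\mathrm{Id}$. Let $F$ consist of the pairs $(\varphi',\sigma')\in C_c^\infty$ with $(\nabla\varphi',\sigma')\in GY$. They are supported in one fixed ball, which embeds in $\Omega_{s_0}$ when $s_0$ is large.

Let $f=(\nabla\varphi,\sigma)$ be the given perturbation. For $z\in Y$ with $|z|\le\delta$, consider the solution with
\[
w(s_0)=f+G(z-Pf),\qquad\text{and put}\qquad\zeta(s)=e^{\nu(s-s_0)}Pw(s).
\]
Then $\zeta(s_0)=z$, and both $G(z-Pf)$ and $w(s_0)$ have norm $\|\cdot\|_*$ at most $C_2\delta$. As long as $|\zeta|\le\delta$ and $N\le1$, Proposition \ref{prop:apriori} gives $N\le C_1\big((C_2+2)\delta+N^{3/2}\big)$. For small $\delta$, continuity in $s_1$ then shows that
\begin{equation}\label{eq:small}
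\|w(s)\|_*\le C_3\delta e^{-\nu(s-s_0)},\qquad C_3=2C_1(C_2+2),
\end{equation}
as long as $|\zeta|\le\delta$. By \eqref{eq:Sob} and (LWP), the solution cannot break down during that time. During the same time, \eqref{eq:split} and \eqref{eq:F} give
\[
\frac12\frac d{ds}|\zeta|^2=\nu|\zeta|^2+\langle L\zeta,\zeta\rangle+e^{\nu(s-s_0)}\langle P\mathcal F,\zeta\rangle\ge\frac\nu2|\zeta|^2-C\delta^2|\zeta| .
\]
For small $\delta$, the right side is positive when $|\zeta|=\delta$.

Suppose that for every $z$ there were a first time $s_z\ge s_0$ with $|\zeta(s_z)|=\delta$. The crossing is transversal, so $s_z$ is continuous in $z$ by (LWP). Also $s_z=s_0$ when $|z|=\delta$. Then $z\mapsto\zeta(s_z)$ retracts a closed ball onto its boundary, contradicting Brouwer's theorem. So for some $z$ we have $|\zeta|<\delta$ at all times. (If $Y=\{0\}$, this is automatic.) That solution is global and satisfies \eqref{eq:small}, which proves the claim about $S$.

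For the phase, \eqref{eq:SS} and \eqref{eq:profile} give
\[
(D+r-2)(\Psi-\chi\Psi_p)=\chi\big(|\nabla\Psi_p|^2+\tfrac12S_p^2\big)-|U|^2-\tfrac12|S|^2=O\big(\|w\|_{L^\infty}+e^{(2-2r)s}\big).
\]
The right side tends to zero uniformly, the initial value is bounded, and $r>2$. Integrating at fixed $x$ shows that $\|\Psi-\chi\Psi_p\|_{L^\infty}\to0$.
\end{proof}

\subsection{The lower bound for the density}

\begin{proof}[Proof of Theorem \ref{th:codim}(b)]
By \eqref{eq:profile}, \eqref{eq:decay} and \eqref{eq:small},
\begin{equation}\label{eq:omega}
\begin{gathered}
\omega\approx\jy^{1-r}+e^{(1-r)s},\qquad|\nabla\omega|+|(D+r-1)\omega|\les\jy^{-1}\omega,\\
|U|+|\nabla U|\les\jy^{-1}+e^{-\nu(s-s_0)}.
\end{gathered}
\end{equation}
Fix $R_2\ge1$, independent of $\delta$ and $s_0$, such that $4|U|\le R_2$ and all elements of $F$ are supported in $B_{R_2}$. For $\delta$ small and $s_0$ large, \eqref{eq:small} gives $|S-\omega|\le\frac12\omega$ on $\bar B_{R_2}$ at all times. By hypothesis, the same holds outside $B_{R_2}$ at time $s_0$. On these two sets we thus have $\re S>0$, and $\ell=\log(|S|/\omega)$ satisfies $|\ell|\le1$.

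Following the flow $dy/ds=y+2U$ backwards joins any other point to one of the two sets by an arc in $\{|y|\ge R_2\}$. Along this arc $|y|$ grows at least at the exponential rate $\frac12$. As long as $S\ne0$, \eqref{eq:SS} gives
\[
\frac{d\ell}{ds}=-\dv U-\frac{(D+r-1)\omega+2U\cdot\nabla\omega}{\omega}-\eps\im\frac{\Delta S}S .
\]
By \eqref{eq:omega}, the first two terms change $\ell$ along the arc by at most a constant $C_4$.

Suppose that $|\ell|\le C_4+3$ everywhere up to some time, and let $n=k-5$. On the unit ball centered at $y$ we then have $|S|\les\omega(y,s)$, while $\|S\|_{C^n}\les1$ by \eqref{eq:Sob}. Interpolation on that ball gives $|\Delta S|\les\omega^{1-2/n}$. By \eqref{eq:k},
\[
\eps|\Delta S/S|\les\eps\,\omega^{-2/n}\les e^{-(r-2)s+2(r-1)s/n}\le e^{-(r-2)s/2}.
\]
For large $s_0$ the third term therefore changes $\ell$ by at most $1$, and so $|\ell|\le C_4+2$. As a function of $x$, the quotient $|S|/\omega$ is continuous in time with values in $L^\infty(\Omega)$. Hence the bound holds for all times.
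\end{proof}

\section{Appendix}

We prove Proposition \ref{prop:rep}. The notation of this section is local to it. Let $R=|y|$, $S=S_p(R)$ and $V=R+2\Psi_p'(R)$. We will show that
\begin{equation}\label{eq:goal}
|S'|<V'\qquad\text{and}\qquad|S'|<2V/R\qquad\text{for all }R>0 .
\end{equation}
The first inequality is radial repulsivity. The angular condition of \cite{CGSS} is the second one without the factor $2$.

\medskip\noindent\textbf{Step 1. Identities.}
Let a dot denote $R\,\p_R$, and put
\[
\kappa=r-2>0,\qquad\mu=6-2\kappa,\qquad b=\frac VR,\qquad q=\frac{S^2}{R^2},\qquad
\beta=\dot b=V'-b,\qquad\theta=\frac{\dot q}q=\frac{2RS'}S-2 .
\]
The derivative of the first equation in \eqref{eq:profile} is $VV'+\kappa V-(1+\kappa)R+2SS'=0$. The second equation is $V'+7b+2VS'/S=\mu$. Equivalently,
\begin{align}
b\beta+q(\theta+2)&=(1-b)(1+b+\kappa),\label{eq:I}\\
\beta+b(\theta+10)&=\mu .\label{eq:II}
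\end{align}
Eliminating $\beta$ gives
\begin{equation}\label{eq:sonic}
(q-b^2)(\theta+2)=f(b),\qquad f(b):=7b^2-6b+1+\kappa(1+b).
\end{equation}
Differentiating \eqref{eq:II} gives $\dot\beta=-b\dot\theta-(\theta+10)\beta$. Substituting this into the derivative of \eqref{eq:I}, we find
\begin{equation}\label{eq:H}
(b^2-q)\dot\theta=H,\qquad H:=q\theta(\theta+2)-\beta\big(b(\theta+8)-\beta-\kappa\big).
\end{equation}
By smoothness, \eqref{eq:decay} and \eqref{eq:II},
\begin{equation}\label{eq:ends}
(b,q,\beta,\theta)\to(\tfrac\mu8,\infty,0,-2)\ \text{ as }R\to0,\qquad
(b,q,\beta,\theta)\to(1,0,0,-2r)\ \text{ as }R\to\infty .
\end{equation}
Equation \eqref{eq:II} also says that $\p_R(R^{10}qb)=\mu R^9q$, so
\begin{equation}\label{eq:avg}
b(R)=\mu\int_0^1\frac{q(\lambda R)}{q(R)}\,\lambda^9\,d\lambda .
\end{equation}
Since $b\to1$, it follows that $\mu>0$ and that $b>0$ everywhere.

By \eqref{eq:ends} there is a \emph{sonic point}, meaning a point where $q=b^2$. There $f(b)=0$. If $\kappa\ge\frac14$, we would have $f(b)\ge7b^2-\frac{23}4b+\frac54>0$. Hence
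\[
\kappa<\tfrac14,\qquad r<\tfrac94,\qquad\tfrac{11}2<\mu<6 .
\]

\medskip\noindent\textbf{Step 2. A maximum principle: $-5<\theta<0$.}
Both limits of $\theta$ lie in $(-5,0)$. If the claim fails, then $\theta$ attains a global maximum $\ge0$ or a global minimum $\le-5$ at some $R$. At that point $H=0$ by \eqref{eq:H}. We show that in fact $H>0$.

At such a maximum, $q(\lambda R)/q(R)\ge\lambda^{\theta(R)}$ for $0<\lambda\le1$, strictly for small $\lambda$. So \eqref{eq:avg} gives $b(\theta+10)>\mu$, that is, $\beta<0$. Also
\[
b(\theta+8)-\beta-\kappa>\tfrac45b(\theta+10)-\kappa>\tfrac45\mu-\kappa>0 .
\]
Hence $H>0$.

At such a minimum, the reverse comparison gives $\beta>0$. (If $\theta\le-10$, this is immediate from \eqref{eq:II}.) Using $q\theta(\theta+2)\ge-5q(\theta+2)$, then \eqref{eq:I} and $\theta+8\le3$, we get
\[
H\ge\beta(2b+\beta+\kappa)-5(1-b)(1+b+\kappa).
\]
The right side is positive if $b\ge1$. If $b<1$, then $\beta\ge\mu-5b>5(1-b)$. In particular $2b+\beta>1+b$, and the right side is again positive. This proves the claim.

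\smallskip
Set $b_*=\mu/10$. The claim and \eqref{eq:avg} give
\begin{equation}\label{eq:b}
\tfrac12<b_*<b<2b_*<\tfrac65 .
\end{equation}
The polynomial $f$ is increasing on $[\frac12,\infty)$ and vanishes at the value that $b$ takes at any sonic point. Therefore
\begin{equation}\label{eq:fstar}
f(b_*)<0,
\end{equation}
and all sonic points have the same $b$, hence the same $q$. Since $q$ is strictly decreasing, there is exactly one sonic point $R_s$. By \eqref{eq:ends}, $b^2-q$ has the sign of $R-R_s$.

\medskip\noindent\textbf{Step 3. The function $b^3/q$ is increasing.}
We claim that
\[
\Gamma:=3\beta-b\theta=4\beta+10b-\mu
\]
is positive. By \eqref{eq:ends}, this holds for small and for large $R$. We have $\dot\Gamma=-4b\dot\theta-(4\theta+30)\beta$. At a zero of $\Gamma$ we have $\beta=b\theta/3<0$, and \eqref{eq:H} gives
\[
(b^2-q)\dot\Gamma=\beta\Big(q(6-8\theta)-\tfrac43b^2\theta+2b(b-2\kappa)\Big)<0,
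\]
because $\theta<0$ and $b>\frac12>2\kappa$. If $\Gamma$ had zeros, then $\dot\Gamma\le0$ at the first one, which would therefore lie to the right of $R_s$. Likewise $\dot\Gamma\ge0$ at the last one, which would lie to the left of $R_s$. This is impossible.

\medskip\noindent\textbf{Step 4. Proof of \eqref{eq:goal}.}
By \eqref{eq:II} and \eqref{eq:I},
\[
g_1:=b(\theta+2)=\mu-7b-V',\qquad
g_2:=\frac qb(\theta+2)=\frac{1+\kappa}b-\kappa-V' .
\]
Both have the sign of $S'$. Moreover $g_1g_2=4(S')^2$, and $g_2-g_1=f(b)/b$ by \eqref{eq:sonic}.

\emph{Case $S'>0$.} Since $3V'=\Gamma+b+g_1$, we have $V'>0$, and so $b<\mu/7<\frac67$. Let $h(b)=2b^2-3b+1+\kappa$. Then $f(b)-h(b)=5b(b-b_*)$, so $h(b_*)<0$ by \eqref{eq:fstar}. The parabola $h$ is symmetric about $\frac34$ and $b_*<\frac35$. Hence $h<0$ on $[b_*,\frac9{10}]$, an interval that contains $b$. It follows that
\[
4V'-4|S'|\ge4V'-g_1-g_2=\frac32\Gamma-\frac{h(b)}b>0 .
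\]
Also $g_1<2b$ and $g_2<\frac5{4b}<5b$, so $|S'|<2b$.

\emph{Case $S'\le0$.} By Step 2, $|g_1|<3b<4$, and so $(S')^2\le|g_2|$. Therefore
\[
V'=|g_2|+\frac{1+\kappa}b-\kappa>(S')^2+\frac56-\frac14>(S')^2+\frac14\ge|S'| .
\]
Since $f(b)\ge(3b-1)^2-2b^2\ge-2b^2$, we also have $|g_2|=|g_1|-f(b)/b<5b$. Thus $4(S')^2<15b^2$, and $|S'|<2b$.

\medskip\noindent\textbf{Step 5. Conclusion.}
The functions $V'-|S'|$ and $b-\frac12|S'|$ are positive by \eqref{eq:goal}. They tend to $\mu/8$ as $R\to0$ and to $1$ as $R\to\infty$, so both are bounded below by some $\eta>0$. For $y\ne0$ and a unit vector $\xi$, put $\tau=|\xi\cdot\hat y|$. The left side of \eqref{eq:rep} equals
\[
V'\tau^2+b(1-\tau^2)-|S'|\tau
=\big(V'-|S'|\big)\tau^2+\big(b-\tfrac12|S'|\big)(1-\tau^2)+\tfrac12|S'|(1-\tau)^2\ge\eta .
\]
The case $y=0$ follows by continuity. \qed

\end{document}
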